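\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation without increase of convex energies]
{Sobolev approximation on planar domains without increase of any convex energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a bounded simply connected, or finitely connected, domain and let $1\le p<\infty$. We show that each $u\in W^{1,p}(\Omega)$ is the limit of functions $u_j\in W^{1,\infty}(\Omega)$ that satisfy $\int_\Omega F(\nabla u_j)\le\int_\Omega F(\nabla u)$ for all convex functions $F$ at once. On a Jordan domain one can use polynomials, unless some directional derivative of $u$ is constant. The result fails for a countably connected uniform domain in the plane and for a bi-Lipschitz image of a ball in $\R^3$.
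\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a domain $\Omega\subset\R^n$ and $1\le p\le\infty$, the Sobolev space $W^{1,p}(\Omega)$ consists of the real-valued functions $u\in L^p(\Omega)$ whose distributional gradient is in $L^p(\Omega;\R^n)$. It is normed by
$$\|u\|_{W^{1,p}(\Omega)}=\|u\|_{L^p(\Omega)}+\|\nabla u\|_{L^p(\Omega)}.$$

In the absence of a boundary, convolution approximates a Sobolev function in norm and, by Jensen's inequality, increases no integral $\int F(\nabla u)\,dx$ with a convex integrand $F\ge0$. On a domain one first has to move the function across the boundary by translations or dilations. Accordingly, approximation in energy for integrands of arbitrary growth has been studied on Lipschitz domains and on locally star-shaped ones; see \cite{ET,BMT,Bo,KRS}.

For approximation in norm, much rougher planar domains are allowed. Lewis \cite{L} proved that $C^\infty(\R^2)$ is dense in $W^{1,p}(\Omega)$, $1<p<\infty$, for each Jordan domain; see \cite{SSS,Bi} for related results and counterexamples. Giacomini and Trebeschi \cite{GT} obtained the density of $W^{1,2}(\Omega)$ in $W^{1,p}(\Omega)$, $1\le p<2$, for a class that contains all bounded countably connected domains. Koskela and Zhang \cite{KZ} then showed that $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$ for all $1\le p<\infty$ if $\Omega$ is bounded and simply connected, and they extended the theorem of Lewis to $p=1$.

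The theorem of Koskela and Zhang has since been carried over to finitely connected planar domains and Gromov hyperbolic domains in $\R^n$ by Koskela, Rajala and Zhang \cite{KRZ}, to homogeneous spaces of higher order in \cite{NRS,N}, and to metric measure spaces in \cite{Ko}. Closest to our topic is the work of Ortiz and Rajala \cite{OR}, where $|\nabla u|^p$ is replaced with $\Psi(|\nabla u|)$ for a doubling Young function $\Psi$. These proofs use Poincar\'e inequalities on Whitney-type sets. They lose a multiplicative constant, and they do not keep track of the direction of the gradient. In particular they do not apply to $\int|\partial_1u|^{p_1}+|\partial_2u|^{p_2}\,dx$ with $p_1\neq p_2$.

Our main result is that nothing needs to be lost: Jensen's inequality survives in full, however irregular the boundary is.

\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be a bounded finitely connected domain, $1\le p<\infty$ and $u\in W^{1,p}(\Omega)$. Then there are $u_j\in W^{1,\infty}(\Omega)$ such that $u_j\to u$ in $W^{1,p}(\Omega)$ and
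\begin{equation}\label{jensen}
\int_\Omega F(\nabla u_j)\,dx\le\int_\Omega F(\nabla u)\,dx
\end{equation}
for every $j$ and every convex function $F\colon\R^2\to\R$.
\end{thm}

The sequence does not depend on $F$, and $F$ is subject to no growth, doubling or symmetry condition. By Fatou's lemma, $F(\nabla u_j)\to F(\nabla u)$ in $L^1(\Omega)$ whenever the right-hand side of \eqref{jensen} is finite. By monotone convergence, \eqref{jensen} extends to lower semicontinuous convex $F$ with values in $(-\infty,\infty]$. Hence each $u_j$ inherits all the closed convex constraints satisfied by $\nabla u$, for example $\partial_2u\ge0$.

The density of global smooth functions improves in the same way. A bounded domain $\Omega\subset\R^2$ is a \emph{Carath\'eodory domain} if $\partial\Omega$ is also the boundary of the unbounded component of $\R^2\setminus\overline\Omega$. All Jordan domains have this property.

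\begin{thm}\label{poly}
If $\Omega$ is a Carath\'eodory domain and no directional derivative of $u$ is constant in $\Omega$, then the functions $u_j$ in Theorem~\ref{main} can be chosen to be polynomials.
\end{thm}

The assumption on $u$ cannot be dropped. If $\partial_2u=0$, then \eqref{jensen} forces a polynomial $u_j$ to be a function of $x_1$ alone, while $u$ may behave differently on the two arms of a C-shaped domain.

If only one integrand is considered, then it need not be convex, and infinitely many boundary components are allowed.

\begin{cor}\label{lav}
Let $\Omega\subset\R^2$ be a bounded domain. Assume that the components of $\R^2\setminus\Omega$ are finite in number or that their diameters are bounded away from zero. Let $f\colon\R^2\to[0,\infty)$ be continuous, $1\le p<\infty$, $u\in W^{1,p}(\Omega)$ and $f(\nabla u)\in L^1(\Omega)$. Then there are $u_j\in W^{1,\infty}(\Omega)$ with
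$$u_j\to u\ \text{ in }W^{1,p}(\Omega)\qquad\text{and}\qquad f(\nabla u_j)\to f(\nabla u)\ \text{ in }L^1(\Omega).$$
If $\Omega$ is a Carath\'eodory domain, then the $u_j$ can be chosen to be polynomials.
\end{cor}

For instance, on these domains $W^{1,\infty}(\Omega)$ is dense in the anisotropic Sobolev space with the norm $\|u\|_{L^1}+\|\partial_1u\|_{L^{p_1}}+\|\partial_2u\|_{L^{p_2}}$, for all $p_1,p_2\in[1,\infty)$.

In view of \cite{KRZ} one might expect the same on all bounded Gromov hyperbolic domains. This is false even for uniform domains, and even for a single sum of powers.

\begin{thm}\label{examples}
There exist
\begin{enumerate}
\item[(i)] a bounded countably connected uniform domain $\Omega\subset\R^2$, for $F(\xi)=|\xi_1|^5+|\xi_2|^{3/2}$,
\item[(ii)] a bi-Lipschitz image $\Omega\subset\R^3$ of a ball, for $F(\xi)=|\xi_1|^8+|\xi_2|^{5/2}+|\xi_3|^{5/2}$,
\end{enumerate}
and in each case a function $u\in W^{1,1}(\Omega)$, such that
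$$\int_\Omega F(\nabla u)\,dx<\liminf_{j\to\infty}\int_\Omega F(\nabla u_j)\,dx$$
whenever $u_j\in W^{1,\infty}(\Omega)$ and $u_j\to u$ in $W^{1,1}(\Omega)$.
\end{thm}

Our results concern scalar functions and integrands that depend only on the gradient. We do not settle the vector-valued case, nor that of integrands $f(u,\nabla u)$, which Bousquet \cite{Bo} treats on Lipschitz domains.

We argue by duality and describe the obstruction to approximation by a stream function $v$ that vanishes outside $\Omega$. This idea is taken from the work of Chambolle \cite{C} and of Giacomini and Trebeschi \cite{GT}. Here $v$ is only of bounded variation, and only one-sided bounds for its derivatives are available. The main new step is a way of cutting off such a function near $\partial\Omega$. We average $v$ over small parallelograms adapted to $F$, keeping only the lowest one percent of its values. The geometric input is that a planar continuum is thick in every affine coordinate system.

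We collect the tools in Section~2 and construct the cut-off in Section~3. In Section~4 it is used to approximate with respect to one integrand. Theorems~\ref{main} and~\ref{poly} follow from this by a minimax argument in Section~5, where Corollary~\ref{lav} is also proved. The examples are given in Section~6.

Throughout, $|E|$ is the Lebesgue measure of $E$, $\chi_E$ is its characteristic function, $t_+=\max\{t,0\}$ and $T_M(t)=\min\{\max\{t,-M\},M\}$. A continuum is a compact connected set. For $\xi,z\in\R^2$ we write $\xi^\perp=(-\xi_2,\xi_1)$ and $\xi\wedge z=\xi^\perp\cdot z$, and for a vector field $g$ we write $\curl g=\partial_1g_2-\partial_2g_1$.

\section{Preliminaries}

The derivative of $v\in BV_{\loc}$ is decomposed as $Dv=\nabla v\,dx+D^sv$, with $D^sv$ singular. Thus $\xi\wedge Dv$ is the derivative of $v$ in the direction $\xi^\perp$, and
$$\int v\curl g\,dx=\int g\wedge Dv$$
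for smooth compactly supported fields $g$. If $\omega\in L^1(\Omega;\R^2)$ is curl-free in the sense of distributions, then $\int_\Omega\omega\wedge\nabla\varphi\,dx=0$ for all Lipschitz functions $\varphi$ with compact support in $\Omega$.

The following is a special case of the chain rule; see \cite[Proposition 3.92 and Theorem 3.99]{AFP}.

\begin{lem}\label{chain}
Let $O\subset\R^2$ be open and $v\in BV_{\loc}(O)$. Then $\nabla v=0$ almost everywhere on each level set of $v$. If $w=\min\{\max\{v,s\},t\}$, where $-\infty\le s<t\le\infty$, then $Dw=\theta\,Dv$ for a Borel function $0\le\theta\le1$, and $\nabla w=\chi_{\{s<v<t\}}\nabla v$ almost everywhere.
\end{lem}

Let $\Omega$ be a bounded finitely connected domain and let $K_1,\dots,K_m$ be the bounded components of its complement. Fix $\beta_k\in C_c^\infty(\R^2)$ equal to $1$ near $K_k$ and to $0$ near the other components. The \emph{periods} of a curl-free field $g$ on $\Omega$ are the numbers $\int_\Omega g\wedge\nabla\beta_k\,dx$. They all vanish if and only if $g$ is a gradient. Isolated boundary points are removable for $W^{1,p}$, so we always fill them in and assume that no $K_k$ is a point.

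\begin{defn}
An \emph{admissible integrand} is a convex lower semicontinuous function $F\colon\R^2\to[0,\infty]$ that is finite near the origin and satisfies $F(0)=0$. We denote the interior of $\{F<\infty\}$ by $\cC_F$. We call $F$ \emph{superlinear} if $F(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$.
\end{defn}

If $F(\xi)<\infty$ and $0\le t<1$, then $t\xi\in\cC_F$ and $F(t\xi)\le tF(\xi)$. Hence the conjugate of $F$ is given by $F^*(z)=\sup_{\xi\in\cC_F}(\xi\cdot z-F(\xi))\ge0$.

We repeatedly use the following form of Fatou's lemma. If $F\ge0$ is lower semicontinuous and $g_j\to g$ in measure on $\Omega$, then
\begin{equation}\label{fatou}
\limsup_{j\to\infty}\int_\Omega F(g_j)\,dx\le\int_\Omega F(g)\,dx<\infty\quad\Longrightarrow\quad F(g_j)\to F(g)\ \text{ in }L^1(\Omega).
\end{equation}
If $F$ is a finite sum of nonnegative lower semicontinuous functions, then the conclusion also holds for each summand.

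Next we isolate what is needed from the complement of $\Omega$.

\begin{defn}
Let $\Omega\subset\R^2$ be bounded and open. A set $Z\subset\R^2\setminus\Omega$ is a \emph{wall} for $\Omega$ if there is $\delta>0$ such that every neighborhood of every point of $\partial\Omega$ meets a continuum $\Gamma\subset Z$ with $\diam\Gamma\ge\delta$. A \emph{$Z$-piece} is a pair $(O,U)$, where $O\subset\R^2$ is open and $U$ is a union of components of $O\setminus\Gamma$ for some compact, possibly empty, set $\Gamma\subset Z$.
\end{defn}

The next lemma says that a function cannot be large on most of a square into which a wall enters, unless it pays for climbing up from the wall. Only upper bounds for the derivatives are assumed.

\begin{lem}\label{crossing}
Let $Q=(-4,4)^2$, $V\in L^1(Q)$, and let $\mu\ge0$ be a finite measure on $Q$. Let $\Gamma$ be a continuum that meets $(-1,1)^2$ and is not contained in $[-2,2]^2$. Assume that
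$$\partial_k(V\chi_U)\le\mu\quad\text{as distributions in }O,\qquad k=1,2,$$
whenever $O\subset Q$ is open, $\Gamma'\subset\Gamma$ is compact and $U$ is a component of $O\setminus\Gamma'$. If $|\{V<m\}|\le1$, then $m\le2\mu(Q)$.
\end{lem}

\begin{proof}
There is a continuum $\Gamma'\subset\Gamma\cap[-2,2]^2$ that joins $(-1,1)^2$ to the boundary of $[-2,2]^2$. After interchanging the coordinates if necessary, its projection to the first axis contains the closure of an open interval $I$ of length one. Put $O=I\times(-4,4)$. The rectangles $O^+=I\times(2,4)$ and $O^-=I\times(-4,-2)$ lie in different components of $O\setminus\Gamma'$. Otherwise a path between them, prolonged by two vertical rays, would miss $\Gamma'$ and separate the two lines $\partial I\times\R$, both of which meet $\Gamma'$.

Let $U$ be the component containing $O^+$. For $\varphi\in C_c^\infty(I)$ with $0\le\varphi\le1$, the function $t_2\mapsto\int_I\varphi(t_1)(V\chi_U)(t_1,t_2)\,dt_1$ vanishes for $t_2<-2$. Its derivative is bounded from above by a measure of mass at most $\mu(Q)$, so the function is at most $\mu(Q)$ almost everywhere. Taking the supremum over a countable dense family of $\varphi$ and integrating in $t_2$, we get $\int_{O^+}V_+\,dt\le2\mu(Q)$. Since $|O^+|=2$, we have $V\ge m$ on a subset of $O^+$ of measure at least one, and the claim follows.
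\end{proof}

The classical relaxation result below is needed only for Corollary~\ref{lav}.

\begin{lem}\label{relax}
Let $G\colon\R^2\to[0,\infty)$ be continuous and let $H$ be its convex envelope. Let $E$ be a bounded open set, $w\in C^1(E)\cap W^{1,\infty}(E)$ and $\epsilon>0$. Then there is $\varphi\in C_c^\infty(E)$ with $|\varphi|\le\epsilon$ and
$$\int_EG(\nabla w+\nabla\varphi)\,dx\le\int_EH(\nabla w)\,dx+\epsilon.$$
\end{lem}

\begin{proof}
By \cite[Theorems 5.3 and 6.9]{D}, $H(\xi)$ is the infimum of $\int_{(0,1)^2}G(\xi+\nabla\phi)\,dx$ over $\phi\in C_c^\infty((0,1)^2)$. By continuity, finitely many functions $\phi$ suffice, up to a prescribed error, for all $|\xi|\le\|\nabla w\|_{L^\infty}$. Fill $E$, up to a set of small measure, with finitely many small disjoint squares on which $\nabla w$ is almost constant. On each of them let $\varphi$ be a rescaled copy of the appropriate $\phi$.
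\end{proof}

\section{Averaging and cut-off near the boundary}

This section is devoted to a one-sided substitute for the identity $\int_\Omega\omega\wedge\nabla v\,dx=0$, for functions $v$ that need not have compact support in $\Omega$.

\begin{lem}\label{key}
Let $\Omega\subset\R^2$ be a bounded open set with a wall $Z$. Let $F$ be a superlinear admissible integrand, $b\in\cC_F$, and let $\omega\in L^1(\Omega;\R^2)$ be curl-free with $F(\omega)\in L^1(\Omega)$. Let $v\in BV(\R^2)\cap L^\infty(\R^2)$, and let $\nu=\zeta\,dx+\nu^s$ be a nonnegative Radon measure on $\R^2$ whose singular part $\nu^s$ is finite. Assume that
\begin{equation}\label{hyp}
(\xi-b)\wedge D(v\chi_U)\le F(\xi)\,dx+\nu\quad\text{as distributions in }O
\end{equation}
for each $Z$-piece $(O,U)$ and each $\xi$ with $F(\xi)<\infty$. Then $(\omega-b)\wedge\nabla v\in L^1(\Omega)$ and
$$\int_\Omega(\omega-b)\wedge\nabla v\,dx\ge-1000\,\nu^s(\R^2).$$
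\end{lem}

We may assume that $b=0$, by replacing $\omega$, $F$ and $\nu$ with $\omega-b$, $(F(b+\cdot)-F(b))_+$ and $\nu+F(b)\,dx$. The choice $O=U=\R^2$ gives
\begin{equation}\label{global}
\xi\wedge Dv\le F(\xi)\,dx+\nu.
\end{equation}
Using a countable dense subset of $\cC_F$, we see that at almost every point $\xi\wedge\nabla v\le F(\xi)+\zeta$ for all $\xi$. Hence the positive part of $\omega\wedge\nabla v$ is integrable over $\Omega$. Put $M=\|v\|_{L^\infty}$ and fix $\tau>0$. The construction depends on a further parameter $\lambda$, which will tend to infinity.

\subsection{Coordinates adapted to the integrand}
The set $\{F\le\lambda\}$ is compact and has interior points. Choose $\alpha_1,\alpha_2$ in it so that $|\alpha_1\wedge\alpha_2|$ is maximal. By Cramer's rule, each point of $\{F\le\lambda\}$ has coordinates of modulus at most one in the basis $\alpha_1,\alpha_2$. Define a number $R$, a linear map $A$ and a norm by
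$$R=\frac\tau\lambda,\qquad At=R(t_1\alpha_1^\perp+t_2\alpha_2^\perp),\qquad\|At\|=\max\{|t_1|,|t_2|\}.$$
If $F(\xi)<\infty$, then $\xi/(1+F(\xi)/\lambda)$ belongs to $\{F\le\lambda\}$. Therefore
\begin{equation}\label{norm}
\|\xi^\perp\|\le\frac1R+\frac{F(\xi)}\tau\qquad\text{for all }\xi\in\R^2.
\end{equation}
Since $F$ is superlinear, $A\to0$ as $\lambda\to\infty$. The eccentricity of $A$ may be unbounded.

Fix an even function $\rho\in C_c^\infty(\R^2)$ with $\rho\ge0$, $\int\rho=1$ and $\rho\ge1/100$ on $Q=(-4,4)^2$. Put
$$\rho_\lambda(z)=\frac{\rho(A^{-1}z)}{|\det A|},\qquad dP_x(y)=\rho_\lambda(x-y)\,dy.$$
The supports of $\rho_\lambda$ shrink to the origin. By the continuity of translations, $\int|g-g(x)|\,dP_x\to0$ in $L^1(\Omega)$, as a function of $x$, for each $g\in L^1_{\loc}(\R^2)$. Moreover $\kappa*\rho_\lambda\to0$ in measure for each finite singular measure $\kappa\ge0$, because all but an arbitrarily small part of $\kappa$ is carried by a compact null set.

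\subsection{Lower averages}
Define
$$f_s=s-100\,(s-v)_+*\rho_\lambda,\qquad v_\lambda(x)=\max_{s\in\R}f_s(x).$$
This is the formula of Rockafellar and Uryasev \cite{RU} for the mean of the lowest one percent of the values of $v$ with respect to $P_x$. We verify the properties that we use.

The function $s\mapsto f_s(x)$ is concave and attains its maximum at some $s=s(x)\in[-M,M]$. The signs of the one-sided derivatives at this point give
\begin{equation}\label{quantile}
P_x(\{v<s\})\le\frac1{100}\le P_x(\{v\le s\}),\qquad\text{and clearly}\quad v_\lambda(x)\le s\le M.
\end{equation}
The functions $f_s$ with $|s|\le M$ are smooth and uniformly Lipschitz, so $v_\lambda$ is Lipschitz. Let $x$ be a point of differentiability of $v_\lambda$ and $s=s(x)$. Since $f_s$ touches $v_\lambda$ from below at $x$,
\begin{equation}\label{grad}
\nabla v_\lambda(x)=\nabla f_s(x)=100\,\big(D\min\{v,s\}\big)*\rho_\lambda(x).
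\end{equation}
By Lemma~\ref{chain}, inequality \eqref{global} also holds for $\min\{v,s\}$. Consequently
\begin{equation}\label{upper}
\xi\wedge\nabla v_\lambda(x)\le100\big(F(\xi)+\nu*\rho_\lambda(x)\big)\qquad\text{for all }\xi\in\R^2.
\end{equation}

We claim that
\begin{equation}\label{conv}
v_\lambda\to v\quad\text{and}\quad\nabla v_\lambda\to\nabla v\qquad\text{in measure on }\Omega.
\end{equation}
From $f_{v(x)}(x)\le v_\lambda(x)\le v*\rho_\lambda(x)$ we get $|v_\lambda(x)-v(x)|\le100\int|v-v(x)|\,dP_x$, which gives the first part. By \eqref{quantile} there is $c\in[0,1]$ such that $\theta=\chi_{\{v<s\}}+c\chi_{\{v=s\}}$ satisfies $100\int\theta\,dP_x=1$. By Lemma~\ref{chain}, $\nabla\min\{v,s\}=\theta\nabla v$ almost everywhere. Thus \eqref{grad} yields
$$|\nabla v_\lambda(x)-\nabla v(x)|\le100\int|\nabla v-\nabla v(x)|\,dP_x+100\,|D^sv|*\rho_\lambda(x),$$
and the second part follows.

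\subsection{The boundary layer}
Let $d(x)$ be the distance from $x$ to $\R^2\setminus\Omega$ in the norm $\|\cdot\|$, and let $E_\lambda=\{x\in\Omega: d(x)<1\}$. Since $A\to0$, we have $|E_\lambda|\to0$.

Let $x\in E_\lambda$. The open set $x+A(-1,1)^2$ contains a point of $\partial\Omega$, and so it meets a continuum $\Gamma\subset Z$ with $\diam\Gamma\ge\delta$. If $\lambda$ is large, independently of $x$, then $\Gamma$ is not contained in $x+A[-2,2]^2$. Consider $V(t)=v(x+At)$. Under this change of variables $\partial/\partial t_k$ corresponds to $R\,\alpha_k\wedge D$, and $RF(\alpha_k)\le\tau$. Hence \eqref{hyp} with $\xi=\alpha_1,\alpha_2$ shows that $V$ and $A^{-1}(\Gamma-x)$ satisfy the assumption of Lemma~\ref{crossing} with the measure
$$\mu(E)=\tau|E|+\frac{R\,\nu(x+AE)}{|\det A|}.$$
Since $\rho\ge1/100$ on $Q$, we have $\mu(Q)\le64\tau+100R\,\nu*\rho_\lambda(x)$. For the same reason \eqref{quantile} implies that $|\{t\in Q:V(t)<v_\lambda(x)\}|\le1$. By Lemma~\ref{crossing}, the function $w_\lambda=(v_\lambda-128\tau)_+$ therefore satisfies
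\begin{equation}\label{layer}
w_\lambda\le\min\{M,\ 200R\,\nu*\rho_\lambda\}\qquad\text{on }E_\lambda.
\end{equation}

\subsection{The cut-off}
Let $\psi=\min\{1,(2d-1)_+\}$. Then $\psi w_\lambda$ is Lipschitz and has compact support in $\Omega$, so that
\begin{equation}\label{zero}
0=\int_\Omega w_\lambda\,\omega\wedge\nabla\psi\,dx+\int_\Omega\psi\,\omega\wedge\nabla w_\lambda\,dx.
\end{equation}
We have $|\omega\wedge\nabla\psi|\le2\|\omega^\perp\|\chi_{E_\lambda}$ almost everywhere. By \eqref{norm} and \eqref{layer}, the first integral in \eqref{zero} is at most
$$\int_{E_\lambda}\Big(400\,\nu*\rho_\lambda+\frac{2M}\tau F(\omega)\Big)dx\le400\,\nu^s(\R^2)+o(1)\qquad\text{as }\lambda\to\infty,$$
because $|E_\lambda|\to0$ and $\zeta*\rho_\lambda$ converges in $L^1(\Omega)$.

For the second integral, consider
$$Y_\lambda=\psi\,\omega\wedge\nabla w_\lambda-100\,\nu^s*\rho_\lambda.$$
By \eqref{upper}, $Y_\lambda\le100(F(\omega)+\zeta*\rho_\lambda)$, and these majorants converge in $L^1(\Omega)$. By \eqref{conv}, and since $\nabla v=0$ almost everywhere on $\{v=128\tau\}$, we have $Y_\lambda\to\chi_{\{v>128\tau\}}\,\omega\wedge\nabla v$ in measure. Fatou's lemma and \eqref{zero} now give
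$$\int_{\Omega\cap\{v>128\tau\}}\omega\wedge\nabla v\,dx\ge-500\,\nu^s(\R^2).$$
Letting $\tau\to0$, we obtain the same bound for the integral over $\Omega\cap\{v>0\}$. Our assumptions are invariant under replacing $(v,\omega,F)$ with $(-v,-\omega,F(-\,\cdot))$, so the bound also holds for $\Omega\cap\{v<0\}$. The set $\{v=0\}$ does not contribute. This proves Lemma~\ref{key}.\qed

\section{Approximation for one integrand}

It is essential for the proof of Theorem~\ref{main} that the integrand in the next lemma may take the value $\infty$. This is the source of the singular measures in the argument.

\begin{lem}\label{single}
Consider one of the following two cases.
\begin{enumerate}
\item[(I)] $\Omega$ is a bounded finitely connected domain and $\cW=C^1(\Omega)\cap W^{1,\infty}(\Omega)$.
\item[(II)] $\Omega$ is a Carath\'eodory domain and $\cW$ is the space of polynomials.
\end{enumerate}
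Let $F$ be an admissible integrand, $1\le p<\infty$, $u\in W^{1,p}(\Omega)$ and $F(\nabla u)\in L^1(\Omega)$. Then there are $w_j\in\cW$ such that each $\nabla w_j(\Omega)$ lies in a compact subset of $\cC_F$, $w_j\to u$ in $W^{1,p}(\Omega)$, and $F(\nabla w_j)\to F(\nabla u)$ in $L^1(\Omega)$. One can also require that $\|w_j\|_{L^\infty(\Omega)}\le\|u\|_{L^\infty(\Omega)}+1$.
\end{lem}

\begin{proof}
\emph{Step 1: reductions.} By truncation we may assume that $u$ is bounded. By the theorem of de la Vall\'ee Poussin there is a finite superlinear admissible integrand $\Theta$ with $\Theta(\nabla u)\in L^1(\Omega)$. We replace $F$ with $F+|\cdot|^p+\Theta$. This makes $F$ superlinear and does not change $\cC_F$. Write $\omega=\nabla u$. It suffices to find functions $w_j$, of class $C^1(\Omega)$ in case (I) and polynomials in case (II), whose gradients take values in compact subsets of $\cC_F$ and satisfy
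\begin{equation}\label{goal}
\nabla w_j\to\omega\ \text{ in }L^1(\Omega),\qquad\limsup_{j\to\infty}\int_\Omega F(\nabla w_j)\,dx\le\int_\Omega F(\omega)\,dx.
\end{equation}
Indeed, after adding constants we have $w_j\to u$ in $L^1_{\loc}(\Omega)$. Let $T$ be smooth, with $0\le T'\le1$, $|T|\le\|u\|_{L^\infty}+1/2$, and $T(t)=t$ for $|t|\le\|u\|_{L^\infty}$. Then $T\circ w_j\to u$ in $L^p(\Omega)$, and the functions $T\circ w_j$ retain the above properties of the gradients. By \eqref{fatou} they converge as required. In case (II) we finally approximate them by polynomials, uniformly on $\overline\Omega$ together with the first derivatives.

In case (I) let $Z=\R^2\setminus\Omega$. Let $\cA$ be the linear span of the functions $\Phi\chi_U$ on $\Omega$, where $O\subset\R^2$ is open, $\Phi\in C_c^\infty(O)$, and $U$ is a union of components of $O\cap\Omega$.

In case (II) let $Z$ be the unbounded component of $\R^2\setminus\overline\Omega$. Then $\Omega$ is a component of the bounded open set $\R^2\setminus\overline Z$. We set $\omega=0$ on the other components. It is enough to prove \eqref{goal} on this larger set, which from now on we call $\Omega$. Let $\cA$ consist of the restrictions to $\Omega$ of the functions in $C_c^\infty(\R^2)$.

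In both cases $Z$ is a wall for $\Omega$, and $\cA$ is an algebra of bounded smooth functions with bounded gradients that contains the restrictions of $C_c^\infty(\R^2)$. Its uniform closure is $C(X)$ for a compact Hausdorff space $X$ that contains $\Omega$ as a dense open subset. The identity of $\Omega$ extends to a continuous map $\pi\colon X\to\overline\Omega$. In case (II), $X=\overline\Omega$.

\emph{Step 2: the dual problem.} Let $\cV\subset C(X;\R^2)$ be the subspace of the fields that are gradients of functions in $C^1(\Omega)$ in case (I), and of polynomials in case (II). Let $\cG$ be the open convex set of those $g\in C(X;\R^2)$ for which $g(X)\subset\cC_F$. Apply the Fenchel--Moreau theorem in $L^1(\Omega;\R^2)$ to the convex functional that equals $\int_\Omega F(g)\,dx$ on $\cV\cap\cG$ and $\infty$ elsewhere. It shows that \eqref{goal} follows once we prove, for every $a\in L^\infty(\Omega;\R^2)$, that
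\begin{equation}\label{dualgoal}
J(\omega)\le S:=\sup_{g\in\cV\cap\cG}J(g),\qquad\text{where }J(g)=\int_\Omega\big(a\cdot g-F(g)\big)\,dx.
\end{equation}

The number $S$ is finite, and $J$ is concave and continuous on $\cG$. Separate the open convex set $\{(g,t):g\in\cG,\ t<J(g)\}$ from $\cV\times\{S\}$. Since $0\in\cG$, the separating hyperplane is not vertical. We obtain an $\R^2$-valued Radon measure $\eta$ on $X$ with
\begin{equation}\label{multiplier}
\eta(g)=0\quad\text{for }g\in\cV,\qquad J(g)+\eta(g)\le S\quad\text{for }g\in\cG.
\end{equation}
In case (I) we may assume that $\eta$ vanishes on all curl-free fields in $C(X;\R^2)$. Indeed, on such fields $\eta$ is a linear combination of the periods, and so it has the form $\int_\Omega a'\cdot g\,dx$, where $a'\in C_c^\infty(\Omega;\R^2)$ is divergence-free. Replacing $a$ with $a+a'$ and $\eta$ with $\eta-a'\,dx$ changes none of $J(\omega)$, $S$ and $J+\eta$.

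Write $\eta=e\,dx+\bn\,\sigma$, where $e\in L^1(\Omega;\R^2)$, $|\bn|=1$, and the measure $\sigma\ge0$ on $X$ is singular with respect to Lebesgue measure on $\Omega$. Put $h(z)=\sup_{\xi\in\cC_F}\xi\cdot z\in[0,\infty]$. As in \cite{R}, \eqref{multiplier} implies
\begin{equation}\label{dualenergy}
\int_\Omega F^*(a+e)\,dx+\int_Xh(\bn)\,d\sigma\le S.
\end{equation}
To see this, note that a Borel map $g\colon X\to\cC_F$ with finitely many values is a limit in $L^1(dx+\sigma)$ of continuous maps into the convex hull of these values. So $J(g)+\eta(g)\le S$ also for such $g$. Take a dense sequence in $\cC_F$ that starts with $0$. At each point choose the best of its first $k$ terms, separately on a Lebesgue null set carrying $\sigma$ and on the rest of $X$. Monotone convergence gives \eqref{dualenergy}. The same approximation provides, for each $\epsilon>0$, a field $g_\epsilon\in\cG$ with components in $\cA$ such that
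\begin{equation}\label{calibration}
\int_X\big(h(\bn)-g_\epsilon\cdot\bn\big)\,d\sigma<\epsilon.
\end{equation}

By Young's inequality, $a\cdot\omega-F(\omega)\le F^*(a+e)-\omega\cdot e$. Hence $(\omega\cdot e)_+$ is integrable, and \eqref{dualgoal} will follow from \eqref{dualenergy} and the inequality
\begin{equation}\label{last}
\int_\Omega\omega\cdot e\,dx\ge-\int_Xh(\bn)\,d\sigma.
\end{equation}

\emph{Step 3: the stream function.} The image measure $\pi_\#\eta$ has compact support and is divergence-free in $\R^2$. Thus there is a compactly supported $v\in BV(\R^2)$ with $\eta(g)=\int_{\R^2}v\curl g\,dx$ for all $g\in C^\infty(\R^2;\R^2)$. In particular $\xi\cdot e=\xi\wedge\nabla v$ almost everywhere in $\Omega$ for all $\xi$. We claim that
\begin{equation}\label{stream}
v=0\ \text{ a.e. outside }\Omega,\qquad\eta(g)=\int_\Omega v\curl g\,dx\quad\text{for }g\in\cA\times\cA.
\end{equation}

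In case (I), let $f\in L^\infty(\R^2)$ have compact support and let $g_f$ be the convolution of $f$ with $x^\perp/(2\pi|x|^2)$. This field is continuous in $\R^2$ and $\curl g_f=f$. By mollification, $\eta(g_f)=\int vf\,dx$. If $f=0$ in $\Omega$, then $g_f$ is curl-free in $\Omega$ and so $\int vf\,dx=0$. This proves the first claim. For the second one, take $f=\chi_\Omega\curl g$ and note that $\eta(g-g_f)=0$.

In case (II) only the first claim needs proof. Since $Dv=0$ in the unbounded domain $Z$, we have $v=0$ there. Thus $v$ vanishes near each compact subset of $Z$, and
\begin{equation}\label{caseII}
D(v\chi_U)=\chi_U\,Dv\quad\text{in }O\qquad\text{for each $Z$-piece }(O,U).
\end{equation}
Almost every $x\in\partial Z$ is a Lebesgue point of $v$ at which $|Dv|(x+rQ)/r\to0$ as $r\to0$. Let $m<\pm v(x)$. For small $r$, Lemma~\ref{crossing} applies to $V(t)=\pm v(x+rt)$ with $\mu=|DV|$, and it gives $m\le2|Dv|(x+rQ)/r$. Hence $v(x)=0$.

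\emph{Step 4: localization.} Fix $\epsilon>0$ and write $g_\epsilon$ as a finite sum $\sum_l\Phi_l\chi_{V_l}$, where $\Phi_l\in C_c^\infty(O_l;\R^2)$ and $V_l$ is a union of components of $O_l\cap\Omega$. If a disk $B$ is small enough, then for each $l$ it either misses $\supp\Phi_l$ or lies in $O_l$. Then $B\cap\Omega$ splits into finitely many unions of components, on each of which $g_\epsilon$ is the sum of some of the $\Phi_l$ and thus has small oscillation. In case (II) no splitting is needed.

Take a smooth partition of unity on $\overline\Omega$ subordinate to a finite cover by such disks, and split its members in this way. We obtain finitely many functions
$$\varphi_i=\Psi_i\chi_{U_i}\in\cA,\qquad\sum_i\varphi_i=1\ \text{ in }\Omega.$$
Here $\Psi_i\in C_c^\infty(B_i)$, $0\le\Psi_i\le1$, and $U_i$ is a nonempty union of components of $B_i\cap\Omega$, equal to $B_i\cap\Omega$ in case (II). Let $b_i\in\cC_F$ be a value of $g_\epsilon$ on $U_i$. If the disks are small enough, then $\sum_i\varphi_ib_i$ is uniformly as close to $g_\epsilon$ as we wish. By \eqref{calibration} we may therefore assume that the nonnegative measures $\sigma_i=\varphi_i(h(\bn)-b_i\cdot\bn)\,\sigma$ satisfy
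\begin{equation}\label{small}
\sum_i\sigma_i(X)<\epsilon.
\end{equation}

Fix $M>0$ and set $v_i=\varphi_iT_M(v)$ in $\Omega$ and $v_i=0$ elsewhere. We check that $v_i$ satisfies the assumptions of Lemma~\ref{key}. Let $(O,U)$ be a $Z$-piece, and put $O'=O\cap B_i$ and $U'=U\cap U_i$. We claim that $v\chi_{U'}\in BV(O')$ and that, if $F(\xi)<\infty$,
\begin{equation}\label{piece}
\Psi_i\,(\xi-b_i)\wedge D(v\chi_{U'})\le\big((\xi-b_i)\cdot e\big)_+dx+\pi_\#\sigma_i\qquad\text{in }O',
\end{equation}
where $e$ is extended by zero.

In case (I), $U'$ is a union of components of $O'\cap\Omega$. So $\Phi\chi_{U'}\in\cA$ for $\Phi\in C_c^\infty(O')$, and by \eqref{stream} the distribution $z\wedge D(v\chi_{U'})$ takes the value $\eta(\Phi\chi_{U'}z)$ on $\Phi$, for each $z\in\R^2$. It is thus a finite measure. For $\Phi\ge0$ we have $0\le\Phi\Psi_i\chi_{U'}\le\Phi\varphi_i$ on $\Omega$, and hence for the extensions to $X$. Together with $\xi\cdot\bn\le h(\bn)$ this gives \eqref{piece}. In case (II) the same argument applies when $U=O$, and the general case follows from \eqref{caseII}.

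Now $v_i\chi_U=\Psi_iT_M(v\chi_{U'})$ in $O'$, and $v_i$ vanishes outside $\supp\Psi_i$. In particular $v_i\in BV(\R^2)$. By Lemma~\ref{chain}, the product rule and \eqref{piece},
$$(\xi-b_i)\wedge D(v_i\chi_U)\le\Big[\big((\xi-b_i)\cdot e\big)_++M\|\nabla\Psi_i\|_{L^\infty}|\xi-b_i|\Big]dx+\pi_\#\sigma_i\qquad\text{in }O.$$
In $\Omega$ we have $\xi\cdot e\le F(\xi)+F^*(a+e)+\|a\|_{L^\infty}|\xi|$. By \eqref{dualenergy} and the superlinearity of $F$, the expression in square brackets is at most $2F(\xi)+\zeta$, where $0\le\zeta\in L^1_{\loc}(\R^2)$ depends neither on $\xi$ nor on the piece. Lemma~\ref{key}, with the integrand $2F$ and $\nu=\zeta\,dx+\pi_\#\sigma_i$, gives
$$\int_\Omega(\omega-b_i)\wedge\nabla v_i\,dx\ge-1000\,\sigma_i(X).$$
Summing over $i$ and using \eqref{small}, we arrive at
\begin{equation}\label{sum}
\int_{\Omega\cap\{|v|<M\}}\omega\cdot e\,dx\ge\sum_i\int_\Omega b_i\wedge\nabla v_i\,dx-1000\,\epsilon.
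\end{equation}
Let $M\to\infty$. Since $b_i\wedge\nabla\varphi_i=-\curl(\varphi_ib_i)$, \eqref{stream} shows that the $i$th integral on the right tends to
$$\int_\Omega\big(\varphi_i\,b_i\cdot e+v\,b_i\wedge\nabla\varphi_i\big)dx=\int_\Omega\varphi_i\,b_i\cdot e\,dx-\eta(\varphi_ib_i)=-\int_X\varphi_i\,b_i\cdot\bn\,d\sigma.$$
This is at least $-\int_X\varphi_ih(\bn)\,d\sigma$. Hence \eqref{sum} gives \eqref{last} up to the error $1000\,\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Proofs of Theorem~\ref{main}, Theorem~\ref{poly} and Corollary~\ref{lav}}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{poly}]
Subtracting a linear function from $u$, we may assume that $\int_\Omega\nabla u\,dx=0$. Let $\mu$ be the image of the probability measure $dx/|\Omega|$ under $\nabla u$. Let $L$ be the linear span of $\supp\mu$, and let $\cC$ be the interior, relative to $L$, of the convex hull of $\supp\mu$. The barycenter $0$ of $\mu$ lies in $\cC$, and so $t\overline{\cC}\subset\cC$ for $0\le t<1$. If $L=\{0\}$, then $u$ is constant and there is nothing to prove. In the situation of Theorem~\ref{poly} we have $L=\R^2$.

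\emph{Step 1: a compact family of integrands.} Let $\cK$ be the set of all convex $F\colon\cC\to[0,\infty)$ with
$$F(0)=0,\qquad\int F(t\xi)\,d\mu(\xi)\le1\quad\text{for all }0<t<1.$$
The barycenters of the probability measures with bounded density with respect to $\mu$ form a convex subset of $L$ whose closure contains $\supp\mu$. This set therefore contains $\cC$. Given $z\in\cC$, choose $t<1$ with $z/t\in\cC$ and a bounded density $\phi$ with barycenter $z/t$. By Jensen's inequality, $F(z)\le\sup\phi$ for all $F\in\cK$. Being pointwise bounded and convex, the functions in $\cK$ are locally uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and Fatou's lemma, the convex set $\cK$ is compact for locally uniform convergence in $\cC$.

Let $\cW_0$ be the convex set of those $w\in W^{1,\infty}(\Omega)$ for which $\nabla w$ lies almost everywhere in a compact subset of $\cC$. For Theorem~\ref{poly} we admit only polynomials to $\cW_0$. For $w\in\cW_0$ the quantity
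$$I(F,w)=\frac1{|\Omega|}\int_\Omega F(\nabla w)\,dx$$
is continuous and affine in $F\in\cK$, and it is convex in $w$.

\emph{Step 2: one integrand at a time.} We claim that for each $F\in\cK$ and $0<t<1$ there are $w_j\in\cW_0$ with
\begin{equation}\label{one}
w_j\to t^2u\ \text{ in }W^{1,p}(\Omega),\qquad\limsup_{j\to\infty}I(F,w_j)\le1.
\end{equation}
If $L=\R^2$, extend $F$ by $\infty$ and take the lower semicontinuous envelope. This is an admissible integrand with $\cC_F=\cC$, and we apply Lemma~\ref{single} to $t^2u$.

If $L$ is a line, we may assume that $L=\R\times\{0\}$, so that $\partial_2u=0$. Let $\tilde u=T_M(tu)$. Locally $\tilde u$ is a function of $x_1$ alone. Hence the bounded fields $g_j=(T_j(\partial_1\tilde u),0)$ are curl-free. They take values in $t\overline{\cC}$, satisfy $F(g_j)\le F(t\nabla u)$, and converge to $\nabla\tilde u$ in $L^p(\Omega)$. In particular their periods tend to zero. On the space of bounded curl-free $L$-valued fields, the period map has finite-dimensional range. So this space contains fields $r_j$ with the same periods as $g_j$ and with $\|r_j\|_{L^\infty}\to0$. Write
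$$\nabla w_j=t(g_j-r_j)=tg_j+(1-t)\frac{-tr_j}{1-t}.$$
For large $j$ this field takes values in a compact subset of $\cC$, and $F(\nabla w_j)\le F(t\nabla u)+o(1)$ uniformly. After adding constants and truncating at the level $M+1$, we have $w_j\in\cW_0$ and $w_j\to t\tilde u$ in $W^{1,p}(\Omega)$. Letting $M\to\infty$ and choosing a diagonal sequence gives \eqref{one}.

Now fix $\epsilon>0$ and consider the convex set
$$\cW_\epsilon=\Big\{w\in\cW_0:\ \|w-u\|_{W^{1,p}(\Omega)}<\epsilon,\ \int_\Omega\nabla w\,dx=0\Big\}.$$
Choose $t<1$ with $(1-t^3)\|u\|_{W^{1,p}(\Omega)}<\epsilon$. Given $F\in\cK$, take $w_j$ as in \eqref{one}. The mean values $m_j\in L$ of $\nabla w_j$ tend to zero. For large $j$ the function $w(x)=t(w_j(x)-m_j\cdot x)$ belongs to $\cW_\epsilon$ and satisfies
$$I(F,w)\le tI(F,w_j)+(1-t)F\Big(\frac{-tm_j}{1-t}\Big)<1.$$

\emph{Step 3: all integrands at once.} By Step 2 and the compactness of $\cK$, there are $w^1,\dots,w^N\in\cW_\epsilon$ such that $\min_kI(F,w^k)<1$ for every $F\in\cK$. In other words, the compact convex set
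$$\{(I(F,w^1),\dots,I(F,w^N)):F\in\cK\}\subset\R^N$$
does not meet $[1,\infty)^N$. A separating hyperplane provides weights $c_k\ge0$ with sum one such that $\sum_kc_kI(F,w^k)\le1$ for all $F\in\cK$. Then $w=\sum_kc_kw^k\in\cW_\epsilon$ satisfies $I(F,w)\le1$ for all $F\in\cK$.

Finally, let $F\colon\R^2\to\R$ be convex with $\int F\,d\mu<\infty$. Both $\nabla w$ and $\nabla u$ have mean zero, so we may subtract from $F$ a supporting affine function at the origin and assume that $F\ge F(0)=0$. For each $c>\int F\,d\mu$ the restriction of $F/c$ to $\cC$ belongs to $\cK$, and hence $I(F,w)\le c$. Thus $w$ satisfies \eqref{jensen}. We let $u_j$ be this function for $\epsilon=1/j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lav}]
By truncation we may assume that $u$ is bounded. Let $G=f+|\cdot|^p$, let $H$ be the convex envelope of $G$, and put $F=(H-H(0))_+$. This is a finite admissible integrand with $F(\nabla u)\in L^1(\Omega)$. We first find $w_j\in C^1(\Omega)\cap W^{1,\infty}(\Omega)$ with
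\begin{equation}\label{convexcase}
w_j\to u\ \text{ in }W^{1,p}(\Omega),\qquad F(\nabla w_j)\to F(\nabla u)\ \text{ in }L^1(\Omega).
\end{equation}
For finitely connected domains this is Lemma~\ref{single}, and for Carath\'eodory domains that lemma provides polynomials.

Suppose then that all components of $\R^2\setminus\Omega$ have diameter at least $\delta$. Cover $\overline\Omega$ by finitely many disks $B_i$ of diameter less than $\delta$, and take a subordinate smooth partition of unity $\Psi_i$. Each component of $\R^2\setminus\Omega$ meets $\R^2\setminus B_i$, so the components of $B_i\cap\Omega$ are simply connected. Use Lemma~\ref{single} on a growing finite number of them and the zero function on the others. This gives uniformly bounded functions $w_j^i$ that satisfy \eqref{convexcase} on $B_i\cap\Omega$. For $\tilde w_j=\sum_i\Psi_iw_j^i$ we have
$$\nabla\tilde w_j=\sum_i\Psi_i\nabla w_j^i+r_j,\qquad r_j=\sum_i(w_j^i-u)\nabla\Psi_i.$$
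The fields $r_j$ are uniformly bounded and tend to zero in measure. Thus $\tilde w_j\to u$ in $W^{1,p}(\Omega)$. For $0<t<1$, convexity gives
$$F(t\nabla\tilde w_j)\le\sum_i\Psi_iF(\nabla w_j^i)+F\Big(\frac{tr_j}{1-t}\Big),$$
and the right-hand side tends to $F(\nabla u)$ in $L^1(\Omega)$. By \eqref{fatou}, the functions $w_j=t_j\tilde w_j$ satisfy \eqref{convexcase} if $t_j\to1$ slowly enough.

Now fix $\epsilon>0$. By \eqref{convexcase} the functions $H(\nabla w_j)$ are equi-integrable. Hence there is $N$ such that the open sets $E_j=\{x\in\Omega:|\nabla w_j(x)|>N\}$ satisfy
$$\int_{E_j}\big(H(\nabla w_j)+G(\nabla u)\big)\,dx<\epsilon\qquad\text{for all }j.$$
Lemma~\ref{relax} gives $\varphi_j\in C_c^\infty(E_j)$ with $|\varphi_j|\le1/j$ such that $u_j=w_j+\varphi_j$ satisfies $\int_{E_j}G(\nabla u_j)\,dx<\epsilon$. Outside $E_j$ we have $\nabla u_j=\nabla w_j$ and $|\nabla u_j|\le N$, so dominated convergence applies there. Therefore $u_j\to u$ in $L^p(\Omega)$ and
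$$\limsup_{j\to\infty}\int_\Omega\big(|f(\nabla u_j)-f(\nabla u)|+|\nabla u_j-\nabla u|^p\big)\,dx\le2^p\epsilon.$$
A diagonal argument finishes the proof. In the Carath\'eodory case each $u_j$ is smooth in $\R^2$, and so it can be approximated by polynomials, uniformly on $\overline\Omega$ together with its gradient.
\end{proof}

\section{Proof of Theorem~\ref{examples}}

As in Zhikov's example for variable exponents \cite{Z}, the function $u$ takes different constant values on two cones with a common vertex. Here it is the shape of the domain that lets $u$ pass from one value to the other with $\partial_1u=0$.

For (i), let $R_k=2^{-k}([3,4]\times[1,4])$ and
$$\Omega=\big((-4,4)\times(0,4)\big)\setminus\bigcup_{k\ge0}R_k.$$
The distances from $R_k$ to the other rectangles and to the $x_1$-axis are at least a fixed multiple of $\diam R_k$. At each scale around the origin, $\Omega$ is thus a rescaled copy of one fixed Lipschitz configuration, and different scales are joined through the unobstructed part $\{x_1<0\}$. Hence $\Omega$ is uniform. Define $u=0$ for $x_1\le0$ and
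$$u(x)=\min\{1,(2-2^kx_2)_+\}\qquad\text{for }2<2^kx_1\le4,\quad k\ge0.$$
This function is locally Lipschitz in $\Omega$ and $\partial_1u=0$. Its gradient has length $2^k$ on the square $2^{-k}((2,3)\times(1,2))$ and vanishes almost everywhere outside these squares. So $\int_\Omega F(\nabla u)\,dx=\sum_k2^{-k/2}<\infty$.

For (ii), use the coordinates $x=r(\cos\vartheta,\sin\vartheta\cos\phi,\sin\vartheta\sin\phi)$. Let $\Sigma$ be the subset of the unit sphere formed by the caps $\{\vartheta<\pi/6\}$ and $\{\vartheta>5\pi/6\}$ and the three strips
$$\{0<\phi<1,\ \vartheta<\tfrac{2\pi}3\},\qquad\{0<\phi<3,\ \tfrac\pi3<\vartheta<\tfrac{2\pi}3\},\qquad\{2<\phi<3,\ \vartheta>\tfrac\pi3\}.$$
It is a piecewise smooth Jordan domain without cusps. Hence $\Omega=\{ry:0<r<1,\ y\in\Sigma\}$ is bi-Lipschitz equivalent to a half-ball, and so to a ball. Let $u=1$ over the first cap, $u=0$ over the second, and $u=\min\{1,(2-\phi)_+\}$ over the strips. Then $u$ is locally Lipschitz, $\partial_1u=0$ and $|\nabla u|\le2/|x|$. Again $\int_\Omega F(\nabla u)\,dx<\infty$.

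Set $(n,q,s)=(2,5,3/2)$ in case (i) and $(n,q,s)=(3,8,5/2)$ in case (ii). In both cases $u\in W^{1,1}(\Omega)$, the domain contains the horns
$$\Lambda^\pm=\{(\pm t,t^3y):\ 0<t<1/2,\ y\in(0,1/4)^{n-1}\},$$
and $u=1$ on $\Lambda^+$, $u=0$ on $\Lambda^-$. Since $\Omega$ is quasiconvex, each $w\in W^{1,\infty}(\Omega)$ extends to a Lipschitz function on $\overline\Omega$. Integrate along the curves $t\mapsto(\pm t,t^3y)$ and use $dx=t^{3(n-1)}\,dt\,dy$. With $\nabla'=(\partial_2,\dots,\partial_n)$ and absolute constants $C$, we get
\begin{align*}
\Big|\frac1{|\Lambda^\pm|}\int_{\Lambda^\pm}w\,dx-w(0)\Big|
&\le C\int_{\Lambda^\pm}|x_1|^{-3(n-1)}\big(|\partial_1w|+x_1^2|\nabla'w|\big)\,dx\\
&\le C\big(\|\partial_1w\|_{L^q(\Lambda^\pm)}+\|\nabla'w\|_{L^s(\Lambda^\pm)}\big).
\end{align*}
The second step is H\"older's inequality. The powers of $t$ that have to be integrated over $(0,1/2)$ are $t^{-3/4}$ and $t^0$ in case (i), and $t^{-6/7}$ and $t^{-2/3}$ in case (ii).

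If $u_j\in W^{1,\infty}(\Omega)$ and $u_j\to u$ in $W^{1,1}(\Omega)$, then the mean values of $u_j$ over $\Lambda^+$ and $\Lambda^-$ tend to $1$ and $0$. By the last estimate,
$$\liminf_{j\to\infty}\int_{\Lambda^+\cup\Lambda^-}F(\nabla u_j)\,dx>0=\int_{\Lambda^+\cup\Lambda^-}F(\nabla u)\,dx.$$
Fatou's lemma on the rest of $\Omega$ completes the proof.\qed

\end{document}
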